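\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\Bs}{\mathcal B}

\title{A characterization of non-polytopal homology manifolds with $g_2\leq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which normal pseudomanifolds of dimension at least three with $g_2\le5$ are boundaries of simplicial polytopes. Such a complex is polytopal unless one of its links is a projective plane or is obtained from the Barnette sphere by stacking. The non-polytopal homology $(d-1)$-manifolds in this range are the stackings of spheres with $d+4$ vertices that have the Barnette sphere as a link. In particular, the Barnette sphere is the only prime non-polytopal $3$-sphere with $g_2\le5$. The range is best possible: for $g_2=6$, links of bounded dimension do not determine polytopality.
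\end{abstract}

\section{Introduction}
The Steinitz problem asks which simplicial spheres are boundary complexes of polytopes. For $(d-1)$-spheres with few vertices the dividing line is known: those with at most $d+3$ vertices are polytopal \cite{Ma}, while Mn\"ev's universality phenomenon \cite{Mn} appears with $d+4$ vertices. This paper concerns spheres with few edges, as measured by $g_2=f_1-df_0+\binom{d+1}{2}$. The starting point is the lower bound theorem \cite{K,F,T}.

\begin{theorem}\label{thm:LBT}
A normal $(d-1)$-pseudomanifold with $d\ge4$ has $g_2\geq0$, with equality exactly for stacked spheres.
\end{theorem}

The next value was treated by Nevo and Novinsky \cite{NN}.

\begin{theorem}\label{thm:NN}
For $d\ge4$, every homology $(d-1)$-sphere with $g_2=1$ is a stacking of $\partial\sigma^i*\partial\sigma^{d-i}$ with $2\le i\le d-2$, or of the join of a cycle and $\partial\sigma^{d-2}$.
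\end{theorem}

Zheng \cite{Z} described the homology manifolds with $g_2=2$ as central retriangulations of simpler spheres and concluded that they are polytopal. She noted that the non-polytopal Barnette sphere $\Bs$ has $g_2=5$, and left open the least $g_2$ of a non-polytopal sphere. Basak and Sarkar then described the homology manifolds with $g_2=3$ \cite{BSr1} and the homology $4$-manifolds with $g_2\le5$ \cite{BSr2}, in the spirit of Walkup's work in dimension three \cite{W}. Singular complexes of dimensions three and four are studied in \cite{BSw,BG,BSa}. These later descriptions use bistellar moves and general edge expansions, which need not preserve polytopality. For $3$-spheres with at most ten vertices, polytopality has been decided by enumeration \cite{Ba,ABS,Fi}.

We solve the Steinitz problem for $g_2\le5$ in every dimension and for any number of vertices. Below, a complex counts as the link of its empty face and as a stacking of itself.

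\begin{theorem}\label{thm:main}
Let $d\ge4$ and let $\Delta$ be a normal $(d-1)$-pseudomanifold with $g_2(\Delta)\le5$. Then $\Delta$ is polytopal if and only if none of its links is a triangulation of $\mathbb{RP}^2$ or a stacking of $\Bs$.
\end{theorem}

For manifolds the exceptions can be described globally.

\begin{theorem}\label{thm:manifold}
Let $d\ge4$ and let $\Delta$ be a connected homology $(d-1)$-manifold with $g_2(\Delta)\le5$. Then $\Delta$ is a PL sphere. It is non-polytopal if and only if it is a stacking of a sphere with $d+4$ vertices that has $\Bs$ as a link.
\end{theorem}

Thus each dimension has only finitely many prime non-polytopal spheres with $g_2\le5$, and in dimension three $\Bs$ is the only one. All exceptions have $g_2=5$, which answers Zheng's question. No criterion of this kind exists for $g_2=6$; see Proposition \ref{prop:six}.

As in \cite{NN,Z}, we reduce a sphere to smaller ones by retriangulations. We use only operations whose inverses preserve polytopality. A rigidity argument, in which a separating set of vertices is placed on a hyperplane, shows that such a reduction exists whenever there are more than $d+4$ vertices. For $d+4$ vertices, a Helly-type argument in a Gale diagram produces the Barnette sphere.

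Section 2 collects background. Section 3 introduces the operations, and Section 4 treats spheres with $d+4$ vertices. Section 5 handles all homology spheres. Section 6 completes the proofs of Theorems \ref{thm:main} and \ref{thm:manifold} and discusses $g_2=6$.

\section{Preliminaries}
\subsection{Basic definitions}
We follow the terminology of \cite{Z}, and write $\lk F$, $\st F$ and $\Delta[W]$ for links, closed stars and induced subcomplexes. Juxtaposition denotes the union of vertex sets, and $\partial A$ is the complex of proper subsets of $A$. A \emph{missing face} is a minimal non-face. A $(d-1)$-dimensional complex is \emph{prime} if it has no missing face with $d$ vertices. A \emph{stacking} of $\Delta$ is the result of repeatedly subdividing facets stellarly. A \emph{normal pseudomanifold} is a pure complex in which each ridge lies in two facets and all links of positive dimension are connected.

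Fix a field. In Sections 2--5, \emph{sphere} means homology sphere: the link of every face, including $\emptyset$, has the homology of a sphere of the appropriate dimension. Likewise \emph{ball} means homology ball.

Let $G$ be the graph of $\Delta$ and $V$ its vertex set. For $W\subseteq V$, let $N(W)$ be the set of vertices outside $W$ with a neighbor in $W$, and put $N[v]=N(v)\cup\{v\}$. A \emph{separator} is a set $N$ such that $G-N$ is disconnected. A \emph{chord} of $\lk v$ is an edge of $G[N(v)]$ that is not in $\lk v$. An edge is \emph{blocked} if it lies in a missing face. Equivalently, $vx$ is blocked if $x$ lies in a missing face of $\lk v$ that is a face of $\Delta$.

We use the following standard facts about a $(d-1)$-sphere $\Delta$ with $d\ge4$; see \cite[Section 2]{NN}.
\begin{itemize}
\item By Alexander duality, $N$ is a separator if and only if $\tilde H_{d-2}(\Delta[N])\ne0$. So separators have at least $d$ vertices, and those with $d$ vertices are the missing faces of that size. A non-prime sphere is a connected sum of two spheres, and $g_2$ is additive under connected sums.
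\item A $(d-2)$-sphere in $\Delta$ divides $\Delta$ into two balls. Two balls that meet in their common boundary form a sphere.
\item Contracting an unblocked edge $uv$ gives a sphere $\Delta/uv$. If $u$ and $v$ have $k$ common neighbors, then $g_2(\Delta/uv)=g_2(\Delta)-(k-d+1)$.
\end{itemize}
Here $k\geq d-1$, and we call $uv$ \emph{thin} if $k=d-1$. In that case $\lk uv=\partial\rho$, where $\rho$ is the set of common neighbors. A missing face containing $uv$ would have to be $uv\rho$, so thin edges are unblocked unless $\Delta=\partial\sigma^d$.

\begin{lemma}\label{lm:link}
Let $v$ be a vertex of a sphere $\Delta$, and let $|A|,|B|\ge2$. Suppose that $\lk v$ is $\partial A*\partial B$, or its stellar subdivision at a face meeting both $A$ and $B$. Then $A$ and $B$ are not both faces of $\Delta$.
\end{lemma}
\begin{proof}
Otherwise $\partial(vA)$ and $\partial(vB)$ are cycles of complementary positive dimensions that meet only at $v$, and do so transversally. Their intersection number is $\pm1$, although both are null-homologous.
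\end{proof}

\subsection{Polytopes and Gale diagrams}
A sphere is \emph{polytopal} if it is the boundary complex of a simplicial polytope. Links and connected sums of polytopal spheres are polytopal. A stacking of $\Delta$ is polytopal if and only if $\Delta$ is.

Let $\Delta$ be a $(d-1)$-sphere whose vertices lie in a set $E$ of size $d+r+1$. A \emph{cofacet} is the complement in $E$ of a facet. A \emph{diagram} of $\Delta$ on $E$ is a map $E\to\R^r$ such that the minimal subsets of $E$ with $0$ in their convex hull are exactly the cofacets. Then $F\in\Delta$ if and only if $0\in\conv(E-F)$, and the restriction to $E-F$ is a diagram of $\lk F$. By Gale duality \cite[Section 5.4]{G}, $\Delta$ is polytopal if and only if it has a diagram on $E$. Elements of $E$ that are not vertices correspond to interior points of the polytope.

The next theorem is due to Mani \cite{Ma}; see \cite{BD} for homology spheres and \cite[Section 6.3]{G} for the second assertion.

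\begin{theorem}\label{thm:Mani}
A $(d-1)$-sphere with at most $d+3$ vertices is polytopal. If it has exactly $d+3$ vertices, then for some $k\ge1$ they fall into $2k+1$ cyclically ordered nonempty classes such that the missing faces are the unions of $k$ consecutive classes.
\end{theorem}

The \emph{Barnette sphere} $\Bs$ has vertices $v,w$ and $a_i,b_i$ for $i\in\mathbb Z/3$. The link of $v$ is the octahedron with diagonals $a_ib_{i+1}$, the link of $w$ is the octahedron with diagonals $a_{i+1}b_i$, and the other three facets are $a_ib_ia_{i+1}b_{i+1}$. Its only missing edge is $vw$, so $g_2(\Bs)=5$.

\begin{theorem}[\cite{Ba,W}]\label{thm:eight}
Every triangulated closed $3$-manifold with at most eight vertices is a polytopal sphere, except for $\Bs$ and the Br\"uckner sphere. The graph of the latter is $K_8$.
\end{theorem}

\subsection{Rigidity theory}
Let $p$ place the vertices of a graph in $\R^d$. An \emph{infinitesimal motion} assigns vectors $m_x\in\R^d$ to the vertices so that
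\begin{equation}\label{eq:motion}
\langle m_x-m_y,\,p_x-p_y\rangle=0
\end{equation}
for each edge $xy$. It is \emph{trivial} if $m_x=Sp_x+t$ with $S$ skew-symmetric. The framework is \emph{infinitesimally rigid} if all motions are trivial, and the graph is \emph{$d$-rigid} if this holds for generic $p$. For a graph $K$, put $\gamma(K)=f_1(K)-df_0(K)+\binom{d+1}2$.

\begin{lemma}\label{lm:rigid}
\begin{enumerate}
\item {\rm\cite{Wh}} A cone framework in $\R^d$ is infinitesimally rigid if and only if its projection from the apex to a hyperplane is.
\item {\rm\cite{F}} For $d\ge3$, the graph of a $(d-1)$-cycle with minimal support is $d$-rigid. This includes normal $(d-1)$-pseudomanifolds.
\item {\rm\cite{K}} If $K$ is $d$-rigid and $K'\subseteq K$ has at least $d$ vertices, then $\gamma(K)\ge\max\{0,\gamma(K')\}$. In a normal pseudomanifold $\Delta$, every link of dimension at least two has $g_2\le g_2(\Delta)$.
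\end{enumerate}
\end{lemma}

\section{Retriangulations that preserve polytopality}
From now on $d\ge4$. We realize a polytopal $(d-1)$-sphere by a pointed cone in $\R^{d+1}$ with generators $p_x$. Each facet has a linear \emph{facet functional}, which is zero on the facet and positive on all other generators. Write $p_A=\sum_{a\in A}p_a$.

The \emph{central retriangulation} along a ball $B\subseteq\Delta$ replaces $B$ by a cone over $\partial B$. Call $B$ \emph{visible} if at some vector $q$ the functionals of the facets of $B$ are negative and all other facet functionals are positive. Adding $q$ as a generator then realizes the central retriangulation \cite[Section 5.2]{G}. Stars of faces are visible, so stellar subdivisions preserve polytopality. We need three more operations.

\begin{definition}
Partition a set of $d+2$ vertices into nonempty classes $X_1,\dots,X_5$. Let $B$ be the complex with missing faces $X_2X_3$, $X_3X_4$ and $X_4X_5$. A \emph{pentagonal subdivision} is a central retriangulation along such a subcomplex $B$.
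\end{definition}

The complex $B$ is a $(d-1)$-ball: it is obtained from $\partial(X_2X_3)*\partial(X_4X_5)$ by deleting the faces containing $X_3X_4$ and joining with the simplex $X_1$. Its facets are the complements of the pairs $x_2x_4$, $x_3x_4$ and $x_3x_5$ with $x_i\in X_i$. The missing faces of $\partial B$ are the five sets $X_iX_{i+1}$, with indices modulo $5$.

\begin{lemma}\label{lm:pent}
A pentagonal subdivision of a polytopal sphere is polytopal.
\end{lemma}
\begin{proof}
The $d+2$ generators of $B$ span $\R^{d+1}$, so they satisfy a unique linear relation. Apply to it the functional $f_{xy}$ of the facet of $B$ that omits $xy$. We find that the coefficients of $x$ and $y$ have opposite signs or both vanish. Suppose that they all vanish outside $X_1$. Then the generators in the face $X_1$ are dependent, which is impossible. So, after rescaling, the relation reads
\[p_{X_2}+p_{X_3}\equiv p_{X_4}+p_{X_5}\]
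modulo the span of $X_1$. Normalize $f_{xy}$ to equal $1$ at $p_x$ and $p_y$.

Let $q_0=p_{X_2}-p_{X_4}$. Then $f_{xy}(q_0)\le0$ for all facets of $B$. Let $f$ be the functional of a facet that contains $X_1$ and is not in $B$. We claim that $f(q_0)>0$. Otherwise, regard $f(p_x)$ as a mass at $x$. All the mass of $X_2$ can be matched with mass in $X_4$, and the mass of $X_3$ with what remains in $X_4X_5$. This writes $f$ as a nonnegative combination of the $f_{xy}$, which is impossible for the functional of a different facet. Hence $B$ is visible from $p_{X_1}+\epsilon q_0-\epsilon^2p_{X_2X_3}$ for small $\epsilon>0$.
\end{proof}

Suppose that $\lk v=\partial(ab)*\Gamma$ and $ab\notin\Delta$. Replacing $\st v$ by $ab*\Gamma$ exhibits $\Delta$ as a stellar subdivision of another sphere. If $\deg v\geq d+2$, that sphere has smaller $g_2$. The next lemma extends this observation.

\begin{lemma}\label{lm:remove}
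Let $v$ be a vertex of degree $d+2$ in a $(d-1)$-sphere $\Delta$. Suppose that $N(v)$ is not a clique and that no edge at $v$ is thin. Then $\Delta$ is a stellar or pentagonal subdivision of a sphere with smaller $g_2$.
\end{lemma}
\begin{proof}
Let $a,b\in N(v)$ be non-adjacent, and apply Theorem \ref{thm:Mani} to $\lk v$. As $ab$ is a missing face, $k\le2$. If $k=1$, the observation above applies.

Let $k=2$, with $X_1=\{a\}$ and $X_2=\{b\}$. Then $\lk v$ is the stellar subdivision of $\partial(X_5X_1)*\partial(X_3X_4)$ at $X_4X_5$, with new vertex $b$. By Lemma \ref{lm:link}, one of $X_5X_1$ and $X_3X_4$ is a non-face of $\Delta$. By symmetry, so is one of $X_2X_3$ and $X_4X_5$. Since also $X_1X_2\notin\Delta$, there is an $i$ such that $X_{i-1}X_i$ and $X_iX_{i+1}$ are both non-faces.

These are the minimal interior faces of a ball $B$ as above, with indices rotated, whose boundary is $\lk v$. Replace $\st v$ by $B$. This lowers $g_2$ unless both faces are edges. In that case $X_i$ is a single vertex $x$ with two non-neighbors in $N(v)$, and $vx$ is thin.
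\end{proof}

\begin{lemma}\label{lm:thin}
Let $uv$ be a thin edge of a sphere $\Delta\neq\partial\sigma^d$. If $\Delta/uv$ is polytopal, then so is $\Delta$.
\end{lemma}
\begin{proof}
Let $\lk uv=\partial\rho$ and call the contracted vertex $v$. Its link in $\Delta/uv$ is divided by $\partial\rho$ into two balls. For one of them, say $D$, the sphere $\Delta$ is the central retriangulation of $\Delta/uv$ along $v*D$.

Let $Q\subseteq\R^{d+1}/\R p_v$ be the cone realizing this link. For $r\in\rho$, choose a functional $\ell_r\geq0$ on $Q$ that vanishes exactly on the ridge $\rho-r$. These $d-1$ functionals map $Q$ onto an orthant, and their common kernel is a line $\R q_0$. A face of $Q$ maps into the boundary of the orthant if and only if it belongs to $\partial\rho$. So no facet functional of $Q$ vanishes at $q_0$, and the sign at $q_0$ changes exactly across the ridges in $\partial\rho$. Thus $v*D$ is visible from one of $p_v\pm\epsilon q_0$.
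\end{proof}

\begin{definition}
Let $A,B$ be disjoint sets with $|A|,|B|\ge2$ and $|A|+|B|=d+1$. Let $K_1,K_2$ be $(d-1)$-balls that meet in their common boundary $\partial A*\partial B$, with $A\notin K_1$ and $B\notin K_2$. We call $K_1\cup K_2$ the \emph{sum along $(A,B)$} of the spheres
\[\Delta_1=K_1\cup(A*\partial B)\quad\text{and}\quad\Delta_2=K_2\cup(\partial A*B).\]
\end{definition}

The sum has $f_i=f_i(\Delta_1)+f_i(\Delta_2)-f_i(\partial\sigma^d)$, so $g_2$ is additive.

\begin{lemma}\label{lm:sum}
\begin{enumerate}
\item The sum along $(A,B)$ of two polytopal spheres is polytopal.
\item A prime sphere with a separator of size $d+1$ is such a sum, and both $K_1$ and $K_2$ have interior vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, let $P_i$ realize $\Delta_i$. In each realization the generators in $AB$ form a basis. Put $q=p_A-p_B$. After shrinking the generators of $B$ in $P_1$, the functionals of the facets in $K_1$ are positive at $q$, and those of $A*\partial B$ are negative. After shrinking the generators of $A$ in $P_2$, the functionals of $K_2$ are negative at $q$, and those of $\partial A*B$ are positive.

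Identify the two bases, let $O$ be the orthant they generate, and regard $q$ as pointing upward. Then $P_1$ and $O$ have the same upper boundary, while $P_2$ and $O$ have the same lower boundary. All three cones have the same projection along $q$. Over it, $P_1\cup P_2$ is the region between the graph $K_1$ of a convex function and the graph $K_2$ of a concave function. These functions agree exactly on the boundary. So $P_1\cup P_2$ realizes $K_1\cup K_2$.

For part 2, let $W$ be a component of $G-N$, where $|N|=d+1$. The mod $2$ boundary of the set of facets meeting $W$ is a nonzero $(d-2)$-cycle $Z$ on $N$. The complements in $N$ of its facets form a graph in which every triple spans an even number of edges. Such a graph is complete bipartite, so $Z=\partial A*\partial B$ with $N=A\sqcup B$. It divides the sphere into balls $K_1,K_2$ with interior vertices, and primeness gives $|A|,|B|\ge2$. Each of $A,B$ lies in at most one $K_i$. By Lemma \ref{lm:link}, applied to $K_i$ with its boundary coned off, no $K_i$ contains both. So we may label them so that $A\notin K_1$ and $B\notin K_2$.
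\end{proof}

\section{From $d+3$ to $d+4$ vertices}
A $(d-1)$-sphere with $n$ vertices and $t$ missing edges has
\begin{equation}\label{eq:missing}
g_2=\binom{n-d}{2}-t.
\end{equation}
So for $n=d+4$, the condition $g_2\le5$ says that some edge is missing.

In this section $\Delta$ is a $(d-1)$-sphere with vertices in $X\cup\{v,w\}$, where $|X|=d+2$, $v\in\Delta$ and $vw\notin\Delta$. In order to pass to links, we do not require every element to be a vertex. Put $Z=\lk v$, and let $H$ be the set of pairs $e\subseteq X$ such that $X-e$ is a facet of $\Delta$. Call $z\in X$ \emph{free} if
\[M\in Z\ \text{ and }\ Mz\in\Delta\quad\text{imply}\quad Mz\in Z.\]
A vertex $z$ of $\Delta$ is free if and only if $vz$ is an unblocked edge.

By Theorem \ref{thm:Mani}, $Z$ has a diagram on $X$. We draw it on the unit circle; points may coincide, but no two are antipodal. For a pair $e$, let $[e]$ be the shorter closed arc with endpoints $e$. The antipodes $-x$, $x\in X$, cut the circle into closed arcs that we call \emph{cells}. Moving a point of $X$ within the interior of its cell gives another diagram of $Z$.

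\begin{lemma}\label{lm:cell}
In any diagram of $Z$, an element $z$ is free if and only if its cell meets $[e]$ for every $e\in H$.
\end{lemma}
\begin{proof}
A face of $\Delta[X]$ that is not in $Z$ lies in a facet $X-e$, because its link avoids $v$ and is not a cone with apex $w$. Taking complements, $z$ fails to be free if and only if some $Y\subseteq X$ contains a pair $e\in H$ and satisfies $0\notin\conv Y$ and $0\in\conv(Yz)$. Equivalently, there are $e\in H$ and a pair $e'\subseteq X$ with $z\in-[e']$ and $[e]\cap-[e']=\emptyset$. The smallest arc of the form $-[e']$ that contains $z$ is the cell of $z$.
\end{proof}

\begin{lemma}\label{lm:free1}
If $\Delta$ is polytopal, then some element of $X$ is free.
\end{lemma}
\begin{proof}
Take a generic diagram of $\Delta$ in $\R^3$. We have $0\notin\conv X$ and $0\in\conv(Xw)$, so $w$ is not in the cone spanned by $X$. Therefore projecting $X$ along $w$ gives a diagram of $Z$. For $e\in H$ the set $evw$ is a cofacet, so $[e]$ contains the direction of the projection of $-v$. Thus these arcs have a common point, and hence a common point in $X$. Apply Lemma \ref{lm:cell}.
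\end{proof}

\begin{lemma}\label{lm:free2}
If some edge $vz$ is unblocked, then $\Delta$ is polytopal.
\end{lemma}
\begin{proof}
Let $\Delta'$ be obtained by contracting $v$ to $z$. Let $H'$ be the set of pairs $e$ such that $ez$ is a cofacet of $Z$. The facets of $\Delta'$ inside $X$ are the sets $X-e$ with $e$ in the disjoint union $H\sqcup H'$. The facets containing $w$ are the same in $\Delta$ and $\Delta'$.

By Theorem \ref{thm:Mani}, $\Delta'$ has a planar diagram on $Xw$. Write it as $w\mapsto(1,0)$ and $x\mapsto s_x(\beta_x,1)$ with $s_x=\pm1$, and put $X^\pm=\{x:s_x=\pm1\}$. Then
\[H\sqcup H'=\{xy: x\in X^+,\ y\in X^-,\ \beta_x<\beta_y\}.\]

Next take a diagram of $Z$ with $z\mapsto(1,0)$. The graph $H'$ consists of the pairs whose arcs contain $(-1,0)$. Its isolated vertices are those in the cell of $z$. The others form a connected bipartite graph whose sides lie in the upper and the lower half-plane. After a reflection, these sides are contained in $X^+$ and $X^-$, respectively. Move the points in the cell of $z$, within that cell, to the half-planes given by their signs. We obtain a diagram $x\mapsto s_x(\alpha_x,1)$ of $Z$ with
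\[H'=\{xy: x\in X^+,\ y\in X^-,\ \alpha_x<\alpha_y\}.\]
We may assume that the $\alpha_x$ are distinct and that the $\beta_x$ are distinct.

For $x\in X^+$ and $y\in X^-$, the two displays show that $\beta_y<\beta_x$ implies $\alpha_y<\alpha_x$. Only the order of the $\beta_x$ matters in the diagram of $\Delta'$. Keeping this order, replace each $\beta_x$, $x\in X$, by a number slightly larger than $\max\{\alpha_y:y\in X^-,\ \beta_y\le\beta_x\}$, or by a very negative number if that set is empty. Now $\beta_x<\alpha_x$ on $X^+$ and $\beta_x>\alpha_x$ on $X^-$. Consider
\[x\mapsto s_x(\alpha_x,\beta_x,1),\qquad v\mapsto(-1,0,0),\qquad w\mapsto(0,1,0).\]
The second coordinate minus the first is negative on $X$ and positive on $v$ and $w$. So $0\notin\conv X$. For a triple $t\subseteq X$ it also follows that $0\in\conv(tw)$ exactly when $t$ is a cofacet of $Z$, and that $0\in\conv(tv)$ exactly when $t$ is a cofacet of $\Delta'$. Finally, $0\in\conv(xyvw)$ exactly when, up to order, $x\in X^+$, $y\in X^-$, $\alpha_x>\alpha_y$ and $\beta_x<\beta_y$, that is, when $xy\in H$. Hence this is a diagram of $\Delta$.
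\end{proof}

\begin{theorem}\label{thm:d+4}
Let $\Delta$ be a $(d-1)$-sphere with $d+4$ vertices and a missing edge $vw$. The following are equivalent:
\begin{enumerate}
\item $\Delta$ is not polytopal;
\item every edge at $v$ is blocked;
\item $\lk F\cong\Bs$ for some face $F$ that avoids $v$ and $w$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly 3 implies 1, and 1 implies 2 by Lemma \ref{lm:free2}. Assume 2, so that no element is free. Choose a diagram of $Z$ in which points in the same cell coincide. By Lemma \ref{lm:cell}, the arcs $[e]$ with $e\in H$ have no common point in $X$, and so no common point at all. They are shorter than a half-circle. By Helly's theorem, applied inside one of them, at most three of them already have empty intersection. Hence two of the arcs are disjoint, or three of them cover the circle. In each case we find $X_0\subseteq X$ with $|X_0|\le6$ and $0\in\conv X_0$ such that no cell of $X_0$ meets all arcs $[e]$ with $e\in H$, $e\subseteq X_0$.

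{\bf Case 1:} $[e]\cap[e']=\emptyset$. The two gaps between these arcs contain antipodes $-m$ and $-m'$ of points of $X$, by the choice of diagram. Let $X_0=e\cup e'\cup\{m,m'\}$. No cell of $X_0$ meets both arcs. An open half-circle containing $X_0$ would contain one of the gaps, and so a pair of antipodal points. Thus $0\in\conv X_0$.

{\bf Case 2:} three of the arcs cover the circle. Let $X_0$ consist of their endpoints; then $0\in\conv X_0$. If $J$ is a cell of $X_0$, then $-J$ has no point of $X_0$ in its interior. So $-J$ lies in one of the three arcs, and $J$ misses that arc.

Enlarging $X_0$ preserves these properties, so assume $|X_0|=6$. Then $F=X-X_0$ is a face of $Z$. The $3$-sphere $\lk_\Delta F$ has its vertices in $X_0\cup\{v,w\}$, and it has no free element by Lemma \ref{lm:cell}. It is non-polytopal by Lemma \ref{lm:free1}. It does not contain $vw$, so it is $\Bs$ by Theorem \ref{thm:eight}.
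\end{proof}

\section{From $d+4$ vertices to all spheres}
Let $\Delta$ be a $(d-1)$-sphere. For $W\subseteq V$, let $e_W$ be the number of edges with at least one endpoint in $W$, and put
\[c(W)=e_W-d|W|,\qquad \phi(W)=c(W)-\big(|N(W)|-d\big).\]
For a vertex $v$, let $W_v=V-N[v]$ and
\[\lambda(v)=\gamma(G[N[v]])=g_2(\lk v)+\#\{\text{chords of }\lk v\}.\]
Counting edges gives
\begin{equation}\label{eq:count}
g_2(\Delta)=\lambda(v)+c(W_v),
\end{equation}
and $c(W_v)$ is the sum of $c(W)$ over the components $W$ of $G[W_v]$. Our main estimate is the following. The way it uses missing faces goes back to Kalai \cite{K}.

\begin{lemma}\label{lm:key}
Let $G[W]$ be nonempty and connected, with $W\cup N(W)\ne V$. Then $\phi(W)\ge0$. If $\Delta$ is prime, then moreover:
\begin{enumerate}
\item if $\phi(W)=0$, then every edge of $G[W]$ is thin;
\item if $\phi(W)=1$ and every edge of $G[W]$ is blocked, then $W$ is a clique.
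\end{enumerate}
\end{lemma}
\begin{proof}
The set $N=N(W)$ is a separator, so $|N|\ge d$. Place $N$ generically on a hyperplane $\Pi\subseteq\R^d$, and place $W$ generically in $\R^d$. Let $F$ be a face with $|F|\le d-3$ that contains some $w\in W$. Projection from $w$ puts the other vertices of $\st F$ in generic position in $\Pi$. So $\st F$ is infinitesimally rigid by Lemma \ref{lm:rigid}. The stars of adjacent vertices of $W$ share a facet, whose $d$ vertices are affinely independent. Hence the framework on $W\cup N$ is infinitesimally rigid.

Consider the assignments $m:W\cup N\to\R^d$ with $m_x\perp\Pi$ for all $x\in N$. They form a space of dimension $d|W|+|N|$. On this space, \eqref{eq:motion} holds automatically for edges inside $N$. So the solutions of the remaining $e_W$ equations are the trivial motions that are perpendicular to $\Pi$ along $\Pi$. These form a space of dimension $d$. The space of linear relations among the $e_W$ equations therefore has dimension
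\[e_W-(d|W|+|N|-d)=\phi(W).\]
In particular, $\phi(W)\ge0$.

Now let $\Delta$ be prime, and let $ww'\subseteq W$ be a blocked edge. It lies in a missing face $\tau$ with $3\le|\tau|\le d-1$. Pick $t\in\tau-ww'$ and put $F=\tau-w't$. The infinitesimally rigid framework $\st F$ contains $w'$ and $t$, but not the edge $w't$. So the equation of $w't$ follows from those of $\st F$. This gives a relation that involves an edge at $w'$ and uses only edges inside $N[w]$.

If $\phi(W)=0$, there is no relation, so each edge $ww'\subseteq W$ can be contracted. If its endpoints have $k$ common neighbors, then the image $W'$ of $W$ satisfies
\begin{equation}\label{eq:phi}
0\le\phi(W')=\phi(W)-(k-d+1).
\end{equation}
This proves part 1. In part 2, let $x,y\in W$ be distinct. Apply the construction once with $w=x$ and once with $w'=y$. The two relations are proportional, so $y\in N[x]$.
\end{proof}

\begin{lemma}\label{lm:local}
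Let $\Delta$ be a prime sphere without thin edges, and let $\deg v\ge d+2$.
\begin{enumerate}
\item Every vertex of degree $d-1$ in $\lk v$ lies on a chord. If $d\ge5$, then $\lambda(v)\ge1$.
\item If $g_2(\lk v)=0$ and $vx$ is blocked, then $x$ lies on a chord of $\lk v$.
\item If $g_2(\lk v)=\lambda(v)=1$, then $\lk v=C*\partial A$, where $C$ is an induced cycle of $G$ and $|A|=d-2\geq3$. All blocked edges at $v$ end in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex $x$ of degree $d-1$ in $\lk v$ that lies on no chord gives a thin edge $vx$. Together with Theorem \ref{thm:LBT} this proves part 1, and together with Theorem \ref{thm:NN} it proves part 3. In part 2 the link is a $2$-sphere or a stacked sphere, so its missing faces have $2$ or $d-1$ vertices. Those of size $d-1$ are not faces of $\Delta$, since $\Delta$ is prime.
\end{proof}

We can now show that the operations of Section 3 generate all spheres with $g_2\le5$ from those with at most $d+4$ vertices.

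\begin{theorem}\label{thm:structure}
Let $\Delta$ be a $(d-1)$-sphere with $g_2(\Delta)\le5$ and $n\geq d+5$ vertices. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\Delta$ has a separator with at most $d+1$ vertices;
\item[(b)] $\Delta$ has a thin edge;
\item[(c)] $\Delta$ is a stellar or pentagonal subdivision of a sphere with smaller $g_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that none holds. Then $\Delta$ is prime and all degrees are at least $d+2$. By Lemma \ref{lm:key}, every component $W$ of any $G[W_u]$ has $c(W)\ge2$. If $|W|\ge2$, then $\phi(W)\ge1$ and $c(W)\ge3$.

{\bf Step 1:} \emph{All degrees are at least $d+3$. If $W_u\ne\emptyset$, then $G[W_u]$ is connected and $\lambda(u)\le2$.}

If $\deg u=d+2$, then $|W_u|\ge2$, so $c(W_u)\ge3$ and $\lambda(u)\le2$ by \eqref{eq:count}. Since $\gamma(K_{d+3})=3$, the set $N(u)$ is not a clique, and Lemma \ref{lm:remove} gives (c). So all degrees are at least $d+3$. Now every component $W$ has $c(W)\ge3$, and the rest follows from \eqref{eq:count}.

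{\bf Step 2:} \emph{If $W_u\neq\emptyset$ and $u'\ne u$, then $N[u']\ne N[u]$.}

Otherwise $N=N[u]-uu'$ is a separator. So $\Delta[N]$ contains a $(d-2)$-cycle $Z$ of minimal support that is not a boundary in $\Delta[N]$. Its vertex set is again a separator, and thus has $m\ge d+2$ elements. By Lemma \ref{lm:rigid}, $Z$ has at least $(d-1)m-\binom d2$ edges. The join of its graph with the edge $uu'$ is a subgraph of $G[N[u]]$ with $\gamma\ge m-d+1\ge3$. This contradicts $\lambda(u)\le2$.

{\bf Step 3:} \emph{Let $W=W_u$ have $k\ge2$ elements, and let $c(W)\le4$. Then $k\ge6$. If also $\phi(W)=1$, then $W$ is a clique whose edges are all blocked.}

We have $c(W)=\sum_{w\in W}(\deg w-d)-f_1(G[W])$. So $G[W]$ has at least $3k-4$ edges, which forces $k\ge6$.

Let $\phi(W)=1$, and suppose that an edge $ww'\subseteq W$ is unblocked. Contract it to a vertex $z$. The resulting sphere $\Delta'$ is prime because (a) fails. As $ww'$ is not thin, \eqref{eq:phi} gives $\phi(W')=0$. So all edges inside $W'$ are thin in $\Delta'$.

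Since $3k-4>2k-3$, some edge $xy\subseteq W$ avoids $w$ and $w'$. It is thin in $\Delta'$ but not in $\Delta$, so both $w$ and $w'$ are common neighbors of $x$ and $y$. Thus $xy$ and $xz$ are thin edges in a triangle $xyz$ of $\Delta'$. Their links are $\partial(zR)$ and $\partial(yR)$, where $\partial R$ is the link of $xyz$. Then $\lk_{\Delta'}x$ contains $\partial(yzR)$, and so equals it. This gives a vertex of degree $d$ in the prime sphere $\Delta'$, a contradiction. Hence all edges of $G[W]$ are blocked, and Lemma \ref{lm:key} shows that $W$ is a clique.

{\bf Step 4:} \emph{A vertex $v$ of minimum degree has $\deg v=d+3$, $\lambda(v)=1$, $|W_v|\geq2$ and $\phi(W_v)=1$.}

If $|W_v|\le1$, then the $t$ missing edges of $\Delta$ are disjoint. The complement of a facet meets each of them, so $t\le n-d$. By \eqref{eq:missing}, $t=n-d=5$. A vertex on no missing edge would then lie in every facet. So $\Delta$ is the boundary of the $5$-dimensional cross-polytope, which satisfies (c). Therefore $|W_v|\ge2$ and $\phi(W_v)\ge1$.

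A neighbor $u$ of $v$ with no neighbor in $W_v$ would have $N[u]=N[v]$, by minimality of $\deg v$. So Step 2 gives $N(W_v)=N(v)$, and \eqref{eq:count} becomes
\[5\ge\lambda(v)+(\deg v-d)+\phi(W_v).\]
It remains to exclude $\lambda(v)=0$. In that case $d=4$ by Lemma \ref{lm:local}, and $\deg v=7$ because $f_1<4n$. The link of $v$ has no chord and no vertex of degree three. So it is a pentagonal bipyramid whose apexes are non-adjacent in $\Delta$, and (c) holds.

{\bf Step 5:} \emph{The contradiction.}

By Steps 3 and 4, every $w\in W_v$ lies on at least five blocked edges. Its link has at most two chords, so $g_2(\lk w)\ge1$ by Lemma \ref{lm:local}. In particular $d\ge5$. Hence every vertex $u$ has $\lambda(u)\ge1$ and $c(W_u)\le4$, and Step 3 gives
\begin{equation}\label{eq:gap}
|W_u|\le1\quad\text{or}\quad|W_u|\ge6\qquad\text{for all }u\in V.
\end{equation}

If $w\in W_v$ has $\lambda(w)=1$, then $\lk w=C*\partial A$ with $W_v-w\subseteq A$, by Lemma \ref{lm:local}. So $N[w]\subseteq N[w']$ for all $w'\in W_v$. By Step 2, there is at most one such $w$. Every other $w\in W_v$ has $\lambda(w)=2$ and $c(W_w)\le3$, so either $W_w=\{v\}$ or $\phi(W_w)=1$. By Step 3, such a $w$ is adjacent to every $x\in N(v)$ for which $vx$ is unblocked.

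Consequently, if $vx$ is unblocked, then $x$ has at most one non-neighbor in $W_v$. We find such an $x$ with exactly two non-neighbors in $N(v)$, which contradicts \eqref{eq:gap}. If $g_2(\lk v)=1$, then $\lk v=C*\partial A$ with $C$ an induced $5$-cycle, and any $x\in C$ will do. Otherwise $\lk v$ is stacked and has a single chord $pq$, where we may assume that $p$ has degree $d-1$ in $\lk v$. Undoing the stacking at $p$ leaves a stacked sphere with $d+2$ vertices. At least two of them have degree $d-1$, so one of these, $x$, differs from $q$. It lies on no chord, so $vx$ is unblocked. It has two non-neighbors in $N(v)-p$. Finally, it is adjacent to $p$, since otherwise it would have degree $d-1$ in $\lk v$.
\end{proof}

The operations in (a) and (b) may leave $g_2$ unchanged, so they could conceivably produce further prime non-polytopal spheres. We show that they do not.

\begin{theorem}\label{thm:sphere}
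A $(d-1)$-sphere $\Delta$ with $g_2(\Delta)\le5$ is non-polytopal if and only if it is a stacking of a sphere with $d+4$ vertices that has $\Bs$ as a link. In that case $g_2(\Delta)=5$.
\end{theorem}
\begin{proof}
Such a stacking is non-polytopal, and it has $g_2\geq5$ by Lemma \ref{lm:rigid}. For the converse, let $\Delta$ be non-polytopal and induct on the number $n$ of vertices. Theorems \ref{thm:Mani} and \ref{thm:d+4} cover $n\le d+4$. If $\Delta$ is a connected sum, then one summand is non-polytopal and has $g_2=5$. The other is then stacked, and we are done. So assume that $\Delta$ is prime and $n\ge d+5$. By induction and Lemma \ref{lm:pent}, alternative (c) of Theorem \ref{thm:structure} fails. We derive a contradiction.

First we find a thin edge whose contraction $\Delta'$ is prime. If $\Delta$ has no separator of size $d+1$, then a thin edge exists by Theorem \ref{thm:structure}, and any thin edge works. Otherwise, by Lemma \ref{lm:sum}, $\Delta$ is a sum along $(A,B)$ of smaller spheres $\Delta_1$ and $\Delta_2$, and we may assume that $\Delta_1$ is non-polytopal. Then $g_2(\Delta_1)=5$, so $\Delta_2$ is stacked.

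Thus $\Delta_2$ bounds a union of at least two $d$-simplices glued in the pattern of a tree. The leaves give pairwise non-adjacent vertices of degree $d$. These lie in $AB$, because $\Delta$ is prime. The only pair in $AB$ that can be a non-edge of $\Delta_2$ is $A$. So $|A|=2$ and the tree is a path. Both end simplices contain $B$, hence all the simplices do. It follows that $K_2=\partial B*P$ for an induced path $P$ with at least two edges. Each edge of $P$ is thin in $\Delta$. Contract one of them to get $\Delta'$. Then $\Delta$ is the stellar subdivision of $\Delta'$ at an edge with link $\partial B$. A missing face of $\Delta'$ with $d$ vertices would have to contain this edge, and would give a missing face of $\partial B$ with $d-2$ vertices. As $|B|=d-1$, the sphere $\Delta'$ is prime.

By Lemma \ref{lm:thin}, $\Delta'$ is non-polytopal. By induction it has $d+4$ vertices and exactly one missing edge $vw$. Let $X$ be the set of its other vertices, and take $F\subseteq X$ as in Theorem \ref{thm:d+4}. The link of $Fv$ is an octahedron on $X-F$, and every missing edge of $\lk_{\Delta'}v$ is one of its diagonals. So the missing edges of $\lk_{\Delta'}v$ are pairwise disjoint. The same holds for $w$.

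Let $z_1z_2$ be the contracted edge, $z$ its image, and $\rho$ the set of common neighbors of $z_1$ and $z_2$. The sets $S_i=N(z_i)-\rho-\{z_1,z_2\}$ are disjoint, and they are nonempty because $\Delta$ is prime. No edge of $\lk_{\Delta'}z$ joins $S_1$ to $S_2$. If $z\in\{v,w\}$, then $|S_1|+|S_2|=3$, which gives two intersecting missing edges of this link. So $z\in X$ and $|S_1|+|S_2|=4$.

Since $\rho$ is a clique, we may assume that $v\in S_1$. For each $s\in S_2\cap X$, the pair $zs$ is a missing edge of $\lk_{\Delta'}v$. Thus $|S_2\cap X|\le1$. If $S_2\cap X=\emptyset$, then $S_2=\{w\}$ and $|S_1\cap X|=2$, which the same argument for $w$ excludes. Hence $S_2\cap X=\{s\}$ for some $s$. In $\Delta$, the vertex $v$ has the $d+2$ neighbors $(X-z)\cup\{z_1\}$, and $z_1s$ is the only non-edge among them. In particular, no edge at $v$ is thin. Lemma \ref{lm:remove} now gives (c), a contradiction.
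\end{proof}

\section{From spheres to pseudomanifolds}
To remove the assumption that $\Delta$ is a homology sphere, we use known inequalities for the $h$-numbers of manifolds.

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
We induct on $d$. The vertex links are PL spheres: this is clear for $d=4$, and follows from Lemma \ref{lm:rigid} and induction for $d>4$. So $\Delta$ is a PL manifold. By \cite[Theorem 5.2]{NS1}, $g_2\ge\binom{d+1}2\dim H_1(\Delta;\mathbb Z/2)$. Hence this group vanishes, and $\Delta$ is orientable.

Suppose that $\Delta$ is not a rational homology sphere, and let $j\ge1$ be least with $b_j=\dim H_j(\Delta;\mathbb Q)\ne0$. By Poincar\'e duality, $2\le j\le(d-1)/2$. If $d=2j+1$, then Klee's Dehn--Sommerville relations \cite{Kl} give $h_{j+1}-h_j=\binom djb_j$. If $d\geq2j+2$, then $h_{j+1}-h_j\ge\binom{d+1}{j+1}b_j$. The latter is the inequality of Novik and Swartz \cite{NS2} in the case $b_1=\dots=b_{j-1}=0$. It holds for orientable manifolds whose vertex links have the hard Lefschetz property, which all PL spheres do \cite{A,KX}. In both cases
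\[h_{j+1}-h_j\ge\binom{2j+1}{j}>2j+3.\]

Let $\Theta$ be a generic linear system of parameters of the face ring $\R[\Delta]$, and put $R=\R[\Delta]/(\Theta,\sum_vx_v)$. Schenzel's formula \cite{Sc} gives $\dim(\R[\Delta]/\Theta)_i=h_i$ for $i\le j+1$. So $\dim R_{j+1}\ge h_{j+1}-h_j$. On the other hand, $R_2$ is dual to the space of generic stresses of $G$ \cite{L}, so $\dim R_2=g_2\le5=\binom32+\binom21$. Macaulay's theorem \cite[Section II.2]{St} yields $\dim R_{j+1}\le2j+3$, a contradiction.

Thus Theorem \ref{thm:sphere} applies over $\mathbb Q$. If $\Delta$ is not polytopal, then it is PL homeomorphic to a PL manifold with $d+4$ vertices. Such a manifold is a PL sphere or the nine-vertex $\mathbb{CP}^2$ \cite{BK}, and the latter is not a homology sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The listed links are non-polytopal, so the condition is necessary. For sufficiency we induct on $d$. A closed surface has $g_2=3(2-\chi)$, so for $d=4$ all vertex links are $2$-spheres by Lemma \ref{lm:rigid}. For $d>4$ they are polytopal by induction. Hence $\Delta$ is a homology manifold. If it were non-polytopal, Theorem \ref{thm:manifold} would give a link that is a stacking of $\Bs$.
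\end{proof}

Finally we show that the bound $5$ cannot be raised. The construction is a simplicial variant of the Lawrence construction, in the manner of \cite{Mn,Stu}. We refer to \cite{OM} for oriented matroids.

\begin{proposition}\label{prop:six}
For every $m\geq3$ there is a non-polytopal PL sphere with $g_2=6$ all of whose links of dimension at most $m$ are polytopal.
\end{proposition}
\begin{proof}
By \cite{BoS}, there is a non-realizable uniform oriented matroid $M$ of rank $3$ whose restrictions to at most $3(m+5)$ elements are realizable. For each element $e$, choose two other elements $a,b$ of $M$ and add the lexicographic extensions
\[e_1=[e^-,a^+,b^-],\qquad e_2=[e^-,b^+,a^+],\qquad e_3=[e^-,a^-,b^-].\]
The result $M'$ is uniform, and $ee_1e_2e_3$ is a positive circuit. The complements of the positive circuits of $M'$ are the facets of a PL sphere $\Delta$, the boundary of the acyclic dual of $M'$ \cite[Section 9.1]{OM}. If $\dim\Delta=d-1$, then $M'$ has $d+4$ elements, so $g_2(\Delta)\le6$. A link of dimension at most $m$ is described by a restriction of $M'$ to at most $m+5$ elements. This restriction is realizable, since lexicographic extensions preserve realizability. So the link has a diagram.

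Suppose that $\Delta$ has a diagram $p$. Then $-p_e$ is a positive combination of $p_{e_1},p_{e_2},p_{e_3}$. In a signed circuit of $M$, replacing each negative element $e$ by any of the $e_i$ gives a positive circuit of $M'$. The vectors that complete three given vectors to a positive circuit form a convex cone. So we may replace the $p_{e_i}$ by $-p_e$, one element at a time. Thus $p$ realizes $M$, a contradiction. Hence $\Delta$ is non-polytopal, and Theorem \ref{thm:main} forces $g_2(\Delta)=6$.
\end{proof}

\begin{remark}
The exceptions in Theorem \ref{thm:manifold} occur for every $d\ge4$. Iterated one-point suspensions \cite{BD} of $\Bs$, taken at vertices outside its missing edge, have $d+4$ vertices, one missing edge, and $\Bs$ as a link. So a non-polytopal $(d-1)$-sphere with $n$ vertices has at least $dn-\binom{d+1}2+5$ edges. This bound is attained for all $n\ge d+4$, and Theorem \ref{thm:manifold} describes the cases of equality.
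\end{remark}

\begin{remark}
We have not determined the homeomorphism types of the normal pseudomanifolds with $g_2\le5$ that have a projective plane as a link. They are suspensions of $\mathbb{RP}^2$ in dimension three \cite{BG}, and double suspensions in dimension four when $g_2=3$ \cite{BSa}. It would be interesting to know whether every such complex with $g_2=5$ is an iterated suspension of $\mathbb{RP}^2$.
\end{remark}

\end{document}
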